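\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{mathtools}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{Femtosecond bound on the duration of quantum jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a quantum jump in an atomic cascade can be slow only if the atom has optical strength outside its known lines. The resulting inequality allows for arbitrary unknown states with dipole coupling to light. With published data for $^{87}$Rb, it forces the photon pair correlation to rise from below 8\% to above 57\% of its ideal value within 12\,fs, whatever its shape. For a logistic onset, this bounds the duration of the jump by 26\,fs, compared with $21\pm11$\,ps from direct timing of the same cascade. The bound is indirect and involves no new measurement.
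\end{abstract}

\maketitle

\textit{Introduction --}
Whether an atom needs time to pass between two stationary states has been debated since Bohr postulated such transitions~\cite{Bohr} and Schr\"odinger objected to them~\cite{Schrodinger}. Electron shelving made individual jumps visible in trapped ions~\cite{shelving}, but the edges of that signal are no sharper than the interval between photon counts. In a superconducting circuit, a transition into a dark state has been followed over microseconds~\cite{Minev}, a time set by the drive and the monitoring. For an ordinary radiative transition, theoretical estimates lie at attoseconds or below~\cite{Schulman,delaPena}, and the empirical constraints are far weaker.

The tightest constraint we know of is due to Seidler \textit{et al.}~\cite{Seidler}. They identified the duration of a jump with the rise time of the correlation between the two photons of the cascade $5D_{3/2}\to5P_{1/2}\to5S_{1/2}$ in $^{87}$Rb. A fit with a logistic onset gave a 10\%--90\% rise time of $21\pm11$\,ps, limited by detectors with a jitter of about 50\,ps. Scaled to the 3\,ps jitter reached with superconducting nanowires~\cite{Korzh}, this would still be about 1\,ps.

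In this work we bound the same rise time without timing any photon. As in the relation of Mandelstam and Tamm~\cite{MT}, a state can only evolve if it has a spread in energy. A gradual onset therefore needs intermediate states other than the sharp $5P_{1/2}$ level, and these must couple to both ends of the cascade. They then add to the polarizability of the ground state and to the decay rate of the upper state. Both quantities are sums of positive terms, and both have been measured. The first sum was used by Gregoire \textit{et al.}~\cite{Gregoire16} to determine the strength outside the principal lines of alkali atoms. We show that the two sums together control the pair correlation, including its phase, and lower the bound by about three orders of magnitude.

\textit{Theory --}
We keep the level labels of Ref.~\cite{Seidler}: $0=5S_{1/2}$, $1=5P_{3/2}$, $2=5D_{3/2}$ and $3=5P_{1/2}$. With $\hbar=1$ and in units of fs$^{-1}$, their energies are $0$, $\omega_1=2.4142$, $\Omega=4.8411$ and $\omega_3=2.3694$. The signal photon has frequency $\omega_s=\Omega-\omega_3$, and the idler has frequency $\omega_3$. The next known dipole line from the ground state leads to $6P_{1/2}$, at $E_c=4.4671$.

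We consider the following class of models. The atom, together with any further degrees of freedom that take part in a jump, has a rotationally invariant Hamiltonian $H\ge0$. It couples to light through a vector operator $\mathbf d$, treated in lowest order. Apart from the known levels, the spectrum of $H$ and the matrix elements of $\mathbf d$ are arbitrary. Continuous spectra, and hence irreversible dynamics, are allowed. We omit hyperfine precession and radiative damping, which amount to less than $10^{-3}$ over 12\,fs.

Monochromatic pumps excite level 2, and phase matching selects the events that return the atom to level 0. The amplitude for an idler of polarization $a$ to follow a signal of polarization $b$ with delay $t$ is the time-ordered product $\langle0,m|\mathcal T d_a(t)d_b(0)|2,m'\rangle$, the Fourier transform of the usual two-photon amplitude~\cite{GM}. Let $U$ have the six columns $d_a|0,m\rangle$, and $V$ the twelve columns $d_b|2,m'\rangle$. The amplitudes form the matrix
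\begin{equation}\label{eq:A}
A(t)=\begin{cases}
U^\dagger e^{-iHt}V, & t>0,\\
\big[U^\dagger e^{-i(\Omega-H)t}V\big]^{X}, & t<0,
\end{cases}
\end{equation}
where $X$ exchanges $a$ and $b$. The correlation function, summed over polarizations and sublevels, is proportional to $\|A\|^2=\Tr A^\dagger A$. This norm is unchanged by $X$.

Filters single out the cascade through level 3. Because the photon frequencies add up to $\Omega$, the optics of both arms act as one convolution in $t$. We denote its transfer function by $w(\omega)$, with $\omega$ the frequency in the idler arm, and require only
\begin{equation}\label{eq:w}
\begin{gathered}
w(\omega_3)=1,\qquad |w(\omega)|\le1,\\
w(\omega_1)=w(\Omega-\omega_1)=w(\omega_s)=0 .
\end{gathered}
\end{equation}
The zeros remove the path through level 1 and the pairs with interchanged colors. If the impulse response is confined to $|t|\le L_F/2$, the filtered amplitude outside this interval is exactly
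\begin{equation}\label{eq:Aw}
A_w(t)=\begin{cases}
U^\dagger w(H)e^{-iHt}V, & t>0,\\
\big[U^\dagger w(\Omega-H)e^{-i(\Omega-H)t}V\big]^{X}, & t<0,
\end{cases}
\end{equation}
since the convolution then samples only one branch of Eq.~(\ref{eq:A}). Inside the interval one sees the transient of the filter. Using Eq.~(\ref{eq:Aw}) at all times discards this instrumental part, just as the detector response is unfolded in Ref.~\cite{Seidler}. For a four-level atom, $\|A_w\|^2$ is the ideal step. Everything below holds for every $w$ that obeys Eq.~(\ref{eq:w}), including one that passes all unknown paths.

Distant levels such as $6P$ make $A_w$ oscillate at optical frequencies. We average over these with a short window $k(t)$ whose transfer function is $K(\omega-\omega_3)$, where~\cite{Maas}
\begin{equation}\label{eq:K}
\begin{aligned}
K(\nu)&=\sech\beta\,\cosh\sqrt{\beta^2-\nu^2L^2/4}\\
&=\sech\beta\,\Big[\cos\frac{\nu L}{2}\\
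&\qquad+\frac\beta2\int_{-1}^{1}
\frac{I_1(\beta\sqrt{1-s^2})}{\sqrt{1-s^2}}\,e^{i\nu Ls/2}ds\Big],
\end{aligned}
\end{equation}
and $I_1$ is a modified Bessel function. The second form shows that $k$ averages the envelope with positive weights over $|t|\le L/2$. The first shows that $K(0)=1$, and that $|K|\le\sech\beta$ for $|\nu|\ge2\beta/L$. We choose $L=12$\,fs and $\beta=11.9$. With $P_j$ the projector on level $j$, the normalized correlation is
\begin{equation}\label{eq:y}
y(t)=\frac{\|(k*A_w)(t)\|^2}{\|U^\dagger P_3V\|^2}\,.
\end{equation}

All unknown states lie in the range of $Q=1-P_1-P_3$. Let $Q(dE)$ be the spectral measure of $H$ on this subspace. In terms of the line strengths $S_{03}=\Tr U^\dagger P_3U$ and $S_{23}=\Tr V^\dagger P_3V$, we define the relative strengths
\begin{equation}
\begin{aligned}
\mu_0(dE)&=\Tr[U^\dagger Q(dE)U]/S_{03},\\
\mu_2(dE)&=\Tr[V^\dagger Q(dE)V]/S_{23},
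\end{aligned}
\end{equation}
and the two numbers
\begin{equation}\label{eq:pq}
p=\!\int_{E<E_c}\!\frac{\omega_3}{E}\,d\mu_0,\quad
q=\!\int_{E<E_c}\!\frac{(\Omega-E)^3}{\omega_s^3}\,d\mu_2 .
\end{equation}
Here $p$ is the contribution of these states to the static polarizability of level 0, and $q$ is their contribution to the decay rate of level 2. Each is expressed in units of the contribution of level 3. For the states above $E_c$ we need only a crude limit $D$ on the root mean square dipole moment in levels 0 and 2.

Our central statement is that every model in the class obeys
\begin{equation}\label{eq:main}
\begin{aligned}
\sqrt{y(t)}&\le\epsilon_- &&\text{for } t<-L/2,\\
\big|\sqrt{y(t)}-1\big|&\le\epsilon_+ &&\text{for } t>L/2,
\end{aligned}
\end{equation}
with
\begin{equation}\label{eq:eps}
\begin{gathered}
\epsilon_+=1.16\sqrt{pq}+\eta,\qquad \epsilon_-=1.30\sqrt{pq}+\eta,\\
\eta=D^2\sqrt{8/(S_{03}S_{23})}\,\sech\beta .
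\end{gathered}
\end{equation}

To prove it, we first use rotational symmetry. If $B\ge0$ is invariant, $U^\dagger BU$ commutes with the rotations of a space that consists of one doublet and one quartet. By Schur's lemma its eigenvalues are at least twofold degenerate, so the largest is at most $\frac12\Tr U^\dagger BU$. The same lemma, applied to the doublet of level 3, gives $P_3UU^\dagger P_3=\frac12S_{03}P_3$. Hence $\|U^\dagger P_3V\|^2=\frac12S_{03}S_{23}$. Now take two functions $f$ and $h$, set $B=|f(H)|^2Q$, and use $\|MN\|\le\|M\|_{\rm op}\|N\|$. This yields
\begin{equation}\label{eq:CS}
\frac{\|U^\dagger f(H)h(H)QV\|^2}{\|U^\dagger P_3V\|^2}
\le\int|f|^2d\mu_0\int|h|^2d\mu_2 .
\end{equation}

For $|t|>L/2$, the amplitude $k*A_w$ is given by Eq.~(\ref{eq:Aw}) with $w(\omega)$ replaced by $w(\omega)K(\omega-\omega_3)$. By Eq.~(\ref{eq:w}), levels 1 and 3 together contribute $e^{-i\omega_3t}U^\dagger P_3V$ at positive times and nothing at negative times. Up to the exchange $X$, the remainder is $U^\dagger r_\pm(H)QV$. Here $\pm$ is the sign of $t$, and
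\begin{equation}
|r_\pm(E)|\le|K(\nu_\pm)|,\quad \nu_+=E-\omega_3,\quad\nu_-=\omega_s-E .
\end{equation}
We split the remainder at $E_c$ and measure both parts in units of $\|U^\dagger P_3V\|$.

For $E\ge E_c$ we have $|\nu_\pm|>1.99\,\mathrm{fs}^{-1}>2\beta/L$, so $|r_\pm|\le\sech\beta$. The total weights of $\mu_0$ and $\mu_2$ are at most $2D^2/S_{03}$ and $4D^2/S_{23}$. Equation~(\ref{eq:CS}), with $f=1$ and $h=r_\pm$ on this range, bounds this part by $\eta$.

For $E<E_c$ we take $f=\sqrt{\omega_3/E}$ and $h=r_\pm/f$. Equations~(\ref{eq:pq}) and (\ref{eq:CS}) bound this part by $C_\pm\sqrt{pq}$, where
\begin{equation}
\begin{aligned}
C_\pm&=\sup_{0<E<E_c}|K(\nu_\pm)|\,W(E),\\
W(E)&=\Big(\frac{E}{\omega_3}\Big)^{1/2}\Big(\frac{\omega_s}{\Omega-E}\Big)^{3/2}.
\end{aligned}
\end{equation}
Since $W<24$, energies with $|\nu_\pm|\ge2\beta/L$ give $|K|W<10^{-3}$. For $|\nu|\le2\beta/L$, the concavity of $\ln\cosh\sqrt u$ in $u$ implies
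\begin{equation}
K(\nu)\le e^{-g\nu^2},\qquad g=\frac{L^2\tanh\beta}{8\beta}=1.513\,\mathrm{fs}^2 .
\end{equation}
To bound $W$, we note that $\nu_+/\omega_s<0.85$. For $u\le0.85$ one has $-\ln(1-u)\le u+1.45u^2$, because $[-\ln(1-u)-u]/u^2=\int_0^1s\,ds/(1-us)$ increases with $u$. Together with $\ln(1+u)\le u$, this gives $\ln W\le c_1\nu_++c_2\nu_+^2$, where
\begin{equation}
\begin{aligned}
c_1&=\frac1{2\omega_3}+\frac3{2\omega_s}=0.818\,\mathrm{fs},\\
c_2&=2.175/\omega_s^2=0.356\,\mathrm{fs}^2 .
\end{aligned}
\end{equation}
Finally, $\nu_-=\delta-\nu_+$ with $\delta=\omega_s-\omega_3=0.1022\,\mathrm{fs}^{-1}$. Maximizing the two quadratic exponents gives
\begin{equation}
\begin{aligned}
\ln C_+&\le\frac{c_1^2}{4(g-c_2)}<0.146,\\
\ln C_-&\le\frac{(c_1+2g\delta)^2}{4(g-c_2)}-g\delta^2<0.260 .
\end{aligned}
\end{equation}
Thus $C_+<1.16$ and $C_-<1.30$, and the triangle inequality completes the proof of Eq.~(\ref{eq:main}).

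The class of models does not presuppose a fast jump. Add a narrow band of $J=1/2$ states at energies $\omega_3+\nu$, inside the filter passband. Give them the couplings of level 3 to levels 0 and 2, multiplied by $\sqrt{|\xi(\nu)|}$ and $\xi(\nu)/\sqrt{|\xi(\nu)|}$, respectively. No known line is changed, but for $t>0$ the amplitude acquires the factor
\begin{equation}
1+\int\xi(\nu)e^{-i\nu t}d\nu .
\end{equation}
A negative Lorentzian of unit area and half width $\kappa$ turns this into $1-e^{-\kappa t}$, up to the truncation of its wings. This onset is as slow as one likes. A band near $\omega_s$ shapes the amplitude for $t<0$ in the same way, so a picosecond logistic onset can also be approximated. Moreover, a single added level next to $\omega_3$ or $\omega_s$ gives a remainder of size $\sqrt{pq}$ or more, to within its small detuning. The constants 1.16 and 1.30 therefore cannot be lowered below 1. What excludes a slow jump is the measured smallness of $pq$.

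\textit{Experimental data --}
All inputs are taken from the literature and collected in Table~\ref{tab:data}. We move each by at least two standard deviations in the unfavorable direction.

\begin{table}
\caption{\label{tab:data}Contributions to the static polarizability of $5S_{1/2}$, and the limits adopted for the decay rates of $5D_{3/2}$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Value & Source\\ \hline
\multicolumn{3}{l}{Polarizability (atomic units)}\\
Total & $320.1(6)$ & \cite{Gregoire15}\\
$5P_{1/2}$ & $104.2(1)$ & \cite{Leonard}\\
$5P_{3/2}$ & $204.0(3)$ & \cite{Leonard}\\
$6P$, $7P$ and core & $10.0(1)$ & \cite{Leonard,Herold}\\
Remainder & $1.9(7)$ & \\ \hline
\multicolumn{3}{l}{Decay rate ($\mu\mathrm{s}^{-1}$)}\\
Total & $\le4.12$ & \cite{Sheng}\\
To $5P_{1/2}$, $\Gamma_3$ & $\ge1.38$ & \cite{Hamilton,Whiting}\\
To $5P_{3/2}$ & $\ge0.2\,\Gamma_3$ & \cite{Bayram}\\
To $6P$ & $\ge1.38$ & \cite{SWC}\\
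\end{tabular}
\end{ruledtabular}
\end{table}

The ground state polarizability was measured by atom interferometry~\cite{Gregoire15}. In atomic units, a line of strength $S$ and energy $E$ contributes $S/(3E)$ to it. The reduced matrix elements of the two $5P$ lines are $4.233(2)$ and $5.978(4)$, averaged in Ref.~\cite{Leonard} from lifetime and photoassociation measurements~\cite{Dlines}. We treat their errors as fully correlated. The states above $E_c$ contribute at least $1.16$ from the measured $6P$ lines~\cite{Herold}, plus the calculated values $0.14$ from $7P$ and $8.71(9)$ from the core~\cite{Leonard}. The remainder, $1.9(7)$, also contains the higher valence states, and we use it only as an upper limit. Allowing it to be as large as 4.5 gives
\begin{equation}\label{eq:p}
p\le0.044 .
\end{equation}

We assume here that the published strengths belong to the sharp lines. For the lifetime data, this means that $5P$ decays only to the ground level. The assumption is supported by the absolute resonant absorption of Rb vapor~\cite{Siddons}. A fraction $\zeta$ of decays into other states would add about $3\zeta$ to $p$.

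The lifetime of level 2 is $246.3(1.6)$\,ns~\cite{Sheng}. Its partial rate into level 3 is $\Gamma_3=1.144\,S_{23}\,\mu\mathrm{s}^{-1}$, with $S_{23}$ in atomic units. The calculated value of $\sqrt{S_{23}}$ is $1.33(11)$~\cite{Hamilton}. The neighboring $5P_{3/2}$--$5D_{5/2}$ element has been measured as $1.80(6)$ from light shifts~\cite{Hamilton} and as $2.27(4)$ from resonant Rabi frequencies~\cite{Whiting}. Scaled with the calculated ratio $1.33/1.96$~\cite{Hamilton}, these give $1.22(4)$ and $1.54(3)$. The measurements disagree, but we need only a lower limit. We take $\sqrt{S_{23}}\ge1.1$, at least two standard deviations below all three values.

The radial matrix elements from level 2 to $5P_{3/2}$ and $5P_{1/2}$ have the measured ratio $1.068(8)$~\cite{Bayram}. With the angular factor $1/5$ and the frequency factor $0.947$, the rate into $5P_{3/2}$ exceeds $0.2\,\Gamma_3$. The calculated matrix elements $18.106$ and $8.160$ to the $6P$ levels~\cite{SWC} give $1.53\,\mu\mathrm{s}^{-1}$, which we lower by 10\%. Therefore
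\begin{equation}\label{eq:q}
q\le\frac{4.12-1.38}{1.38}-1-0.2<0.8 .
\end{equation}

For the size of the atom we assume $D\le50\,ea_0$. For comparison, the hydrogenic estimate of the root mean square radius of the $5D$ orbital is $19\,a_0$. With $S_{03}\ge17.7$ and $S_{23}\ge1.21$ we obtain $\eta<0.021$. This choice matters little: a tenfold larger $D$ is offset by lengthening $L$ by 5\,fs at fixed $\beta/L$.

\textit{Result --}
Equations~(\ref{eq:eps}), (\ref{eq:p}) and (\ref{eq:q}) give $\epsilon_+<0.240$ and $\epsilon_-<0.265$, and hence
\begin{equation}\label{eq:result}
\begin{aligned}
y(t)&<0.071&&\text{for } t<-6\,\mathrm{fs},\\
y(t)&>0.57&&\text{for } t>6\,\mathrm{fs}.
\end{aligned}
\end{equation}
The correlation grows at least eightfold within 12\,fs. No shape or phase of the transient has been assumed.

To compare with Ref.~\cite{Seidler}, we adopt its fit function,
\begin{equation}\label{eq:logistic}
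y(t)\propto\frac{e^{-(t-t_0)/\tau}}{1+e^{-(t-t_0)/\alpha}}\,,
\end{equation}
with arbitrary height, offset $t_0$ and decay time $\tau>0$. The duration of the jump is the 10\%--90\% rise time $T=\alpha\ln81$. The logarithmic derivative of Eq.~(\ref{eq:logistic}) never exceeds $1/\alpha$, so $y(t+L)\le e^{L/\alpha}y(t)$. Together with Eq.~(\ref{eq:main}), this requires
\begin{equation}\label{eq:alpha}
\alpha\le\frac{L}{2\ln[(1-\epsilon_+)/\epsilon_-]}
\end{equation}
whenever $\epsilon_++\epsilon_-<1$. Numerically,
\begin{equation}\label{eq:T}
\alpha<5.8\,\mathrm{fs},\qquad T<26\,\mathrm{fs}.
\end{equation}
The same bound holds if Eq.~(\ref{eq:logistic}) describes the correlation before the average with $k$, for an envelope of constant phase and polarization. That envelope grows by at most $e^{L/2\alpha}$ over a time $L$, and an average with positive weights preserves this property.

The result leaves room for errors in the inputs. Without the calculated $6P$ decay rates we have $q<1.8$ and $T<51$\,fs. If instead we subtract no polarizability for the states above $E_c$, we have $p<0.14$ and $T<110$\,fs. The central value $\alpha=4.7$\,ps of Ref.~\cite{Seidler} would require $pq>0.15$. By Eq.~(\ref{eq:q}), this means more than 19 atomic units of unexplained polarizability, ten times the remainder in Table~\ref{tab:data}.

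A large improvement also remains if the filter transient is not removed. Let $\Delta_j$ be the detunings from $\omega_3$ of the three zeros in Eq.~(\ref{eq:w}). Three two-path interferometers with delays $\pi/\Delta_j=70.2$, $54.7$ and $30.7$\,fs realize
\begin{equation}
w(\omega)=\prod_{j=1}^{3}\cos\frac{\pi(\omega-\omega_3)}{2\Delta_j}\,,
\end{equation}
which obeys Eq.~(\ref{eq:w}) with $L_F<156$\,fs. Behind this filter and the window $k$, the uncorrected correlation satisfies Eq.~(\ref{eq:main}) with $L$ replaced by $L+L_F$. Equation~(\ref{eq:alpha}) then gives $T<0.36$\,ps.

Finally, energy conservation limits how fast any observed onset can be. Both photons have positive frequencies that add up to $\Omega$, so the spectrum of a detected pair amplitude lies in $[0,\Omega]$. Let $G(t)$ be its squared norm, scaled to a peak value of 1. Then $u=2G-1$ is real, is bounded by 1 in modulus, and has its spectrum in $[-\Omega,\Omega]$. Every such function obeys $\dot u^2+\Omega^2u^2\le\Omega^2$~\cite{DS}, so $\arcsin u$ changes at a rate of at most $\Omega$. A rise of $G$ from 10\% to 90\% therefore takes at least
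\begin{equation}\label{eq:floor}
\frac{2\arcsin0.8}{\Omega}=0.38\,\mathrm{fs},
\end{equation}
for any passive filters and any detectors.

\textit{Conclusion --}
A slow jump in a cascade has to show up in the polarizability of the lower level and in the lifetime of the upper one. For $^{87}$Rb, the published values limit the duration of the jump, as defined in Ref.~\cite{Seidler}, to 26\,fs. This is about ten optical cycles, and 800 times shorter than the central value from direct timing. It is within a factor of 70 of the floor in Eq.~(\ref{eq:floor}). That floor also shows that faster detectors cannot take this cascade to a resolution of a few attoseconds.

The bound is an inference and rests on more assumptions than a timing measurement. It uses Hamiltonian dynamics with dipole coupling, a limit on the size of the atom, and the line strengths listed above, some of which are calculated. Theories outside this class still have to be tested directly. The data also leave room for a slow component of up to about a quarter of the amplitude on top of the fast step, which is why the 10\%--90\% figure needs the logistic shape while Eq.~(\ref{eq:result}) does not. By Eq.~(\ref{eq:eps}), spectroscopy that establishes $pq<6\times10^{-4}$ would confine the full 10\%--90\% rise to 12\,fs for every shape.

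\begin{thebibliography}{99}
\bibitem{Bohr} N. Bohr, Philos. Mag. \textbf{26}, 1 (1913).
\bibitem{Schrodinger} E. Schr\"odinger, Br. J. Philos. Sci. \textbf{3}, 109 (1952).
\bibitem{shelving} W. Nagourney, J. Sandberg, and H. Dehmelt, Phys. Rev. Lett. \textbf{56}, 2797 (1986); T. Sauter \textit{et al.}, \textit{ibid.} \textbf{57}, 1696 (1986); J. C. Bergquist \textit{et al.}, \textit{ibid.} \textbf{57}, 1699 (1986).
\bibitem{Minev} Z. K. Minev \textit{et al.}, Nature \textbf{570}, 200 (2019).
\bibitem{Schulman} L. S. Schulman, arXiv:quant-ph/0103151.
\bibitem{delaPena} L. de la Pe\~na, A. M. Cetto, and A. Vald\'es-Hern\'andez, Phys. Lett. A \textbf{384}, 126880 (2020).
\bibitem{Seidler} M. A. Seidler, R. Guti\'errez-J\'auregui, A. Cer\`e, R. J\'auregui, and C. Kurtsiefer, arXiv:1812.00129.
\bibitem{Korzh} B. Korzh \textit{et al.}, Nat. Photonics \textbf{14}, 250 (2020).
\bibitem{MT} L. Mandelstam and I. Tamm, J. Phys. (USSR) \textbf{9}, 249 (1945).
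\bibitem{Gregoire16} M. D. Gregoire, N. Brooks, R. Trubko, and A. D. Cronin, Atoms \textbf{4}, 21 (2016), arXiv:1606.01963.
\bibitem{GM} M. G\"oppert-Mayer, Ann. Phys. (Leipzig) \textbf{401}, 273 (1931).
\bibitem{Maas} This is the continuous Dolph--Chebyshev window; G. J. van der Maas, J. Appl. Phys. \textbf{25}, 121 (1954).
\bibitem{Gregoire15} M. D. Gregoire, I. Hromada, W. F. Holmgren, R. Trubko, and A. D. Cronin, Phys. Rev. A \textbf{92}, 052513 (2015), arXiv:1509.07091.
\bibitem{Leonard} R. H. Leonard, A. J. Fallon, C. A. Sackett, and M. S. Safronova, Phys. Rev. A \textbf{92}, 052501 (2015), arXiv:1507.07898.
\bibitem{Herold} C. D. Herold \textit{et al.}, Phys. Rev. Lett. \textbf{109}, 243003 (2012).
\bibitem{Sheng} D. Sheng, A. P\'erez Galv\'an, and L. A. Orozco, Phys. Rev. A \textbf{78}, 062506 (2008), arXiv:0811.4010.
\bibitem{Hamilton} R. Hamilton \textit{et al.}, Phys. Rev. Applied \textbf{19}, 054059 (2023), arXiv:2212.10743, Table III.
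\bibitem{Whiting} D. J. Whiting, J. Keaveney, C. S. Adams, and I. G. Hughes, Phys. Rev. A \textbf{93}, 043854 (2016), and erratum; value as quoted in Ref.~\cite{Hamilton}.
\bibitem{Bayram} S. B. Bayram \textit{et al.}, Phys. Rev. A \textbf{61}, 050502(R) (2000).
\bibitem{SWC} M. S. Safronova, C. J. Williams, and C. W. Clark, Phys. Rev. A \textbf{69}, 022509 (2004), arXiv:physics/0307057, Table II.
\bibitem{Dlines} U. Volz and H. Schmoranzer, Phys. Scr. \textbf{T65}, 48 (1996); J. E. Simsarian \textit{et al.}, Phys. Rev. A \textbf{57}, 2448 (1998); R. F. Gutterres \textit{et al.}, \textit{ibid.} \textbf{66}, 024502 (2002).
\bibitem{Siddons} P. Siddons, C. S. Adams, C. Ge, and I. G. Hughes, J. Phys. B \textbf{41}, 155004 (2008).
\bibitem{DS} R. J. Duffin and A. C. Schaeffer, Bull. Am. Math. Soc. \textbf{43}, 554 (1937); R. P. Boas, \textit{Entire Functions} (Academic Press, New York, 1954), Chap. 11.
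\end{thebibliography}

\end{document}
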